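\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\co}{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sech}{sech}

\title{{\sc Homotopy classes that contain no harmonic two-sphere}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer the Eells--Sampson existence question in the negative for maps from $S^2$. In every dimension $n\geq3$ we find closed targets, with an open set of metrics, for which infinitely many classes in $\pi_2$ contain no harmonic map of any energy or index. Every harmonic map flow in these classes blows up in finite time. In the opposite direction, we prove that every closed manifold of dimension at least four whose $\pi_2$ is finitely generated over $\pi_1$ has a metric for which all classes contain stable harmonic maps.
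\end{abstract}

\section{Introduction}

The existence question of Eells and Sampson \cite{ES} asks whether a given map between closed Riemannian manifolds can be deformed to a harmonic map. When the domain is the two-sphere, harmonic maps are automatically weakly conformal, and the question becomes whether every class in $\pi_2(N)$ is represented by a branched minimal sphere. The classical theory provides enough such spheres to generate $\pi_2(N)$, and it is known that the remaining classes need not contain energy \emph{minimisers}. This leaves open the possibility that they always contain critical points of some other kind. In this paper we show that they need not.

All manifolds below are smooth and connected. Given a closed surface $\Sigma$ and a closed Riemannian manifold $(N,g)$, a map $u:\Sigma\to N$ is harmonic if it is a critical point of
$$E(u)=\frac12\int_\Sigma|du|^2,$$
that is, if its tension field $\tau(u)=\tr\nabla du$ vanishes. The corresponding gradient flow
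\begin{equation}\label{flow}
\frac{\partial u}{\partial t}=\tau(u)
\end{equation}
is the harmonic map flow. We call a class in $\pi_2(N)$ \emph{harmonic} if its representatives are freely homotopic to a harmonic map. Constant maps are allowed, so the zero class is harmonic.

If $\pi_2(N)=0$, then every map from $\Sigma$ is homotopic to a minimiser \cite{Le,SY,SU}. In general, Sacks and Uhlenbeck \cite[Theorem 5.9]{SU} proved that the classes containing minimisers generate $\pi_2(N)$ as a module over $\Z[\pi_1(N)]$, and Futaki \cite{Fu} gave examples of classes in $\pi_2(N)$ that contain no minimiser. The difficulty of deciding which classes are realised by minimal spheres is discussed in \cite{MR}.

Excluding \emph{all} critical points is a different matter from excluding minimisers. For example, no nontrivial class of maps between round spheres with domain of dimension at least three contains a minimiser, and yet every class of maps $S^3\to S^2$ or $S^n\to S^n$ has recently been shown to contain a harmonic map \cite{Hopf,Deg}. The classical example of a class without critical points is that of degree one maps $T^2\to S^2$, due to Eells and Wood \cite{EW}. Their argument relies on the domain having positive genus. We know of no earlier example with domain $S^2$.

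\subsection{Classes without harmonic maps}

The closest earlier result is due to Chen and Li \cite{CL}. They prove that below any fixed energy level only finitely many homotopy classes contain harmonic spheres, or connected trees of harmonic spheres. On connected sums of three-manifolds they then find infinitely many homotopy classes that have representatives of uniformly bounded energy, and deduce that the flow from all but finitely many of these particular representatives must blow up. Their results hold for every metric, but rest on bubble tree compactness, and so cannot exclude harmonic maps of large energy from any one class. Our first theorem has no restriction on the energy.

\begin{thm}\label{thm:main}
Let $n\geq3$, and let $Y$ be a closed $n$-manifold that admits a metric of negative sectional curvature. Let $X$ be a closed $n$-manifold, with $\pi_2(X)\neq0$ if $n\geq4$, and with $\pi_1(X)\neq1$ if $n=3$. Then $N=Y\#X$ has a nonempty $C^1$-open set $\mathcal G$ of metrics, and infinitely many free homotopy classes of maps $S^2\to N$, such that the following hold for every $g\in\mathcal G$.
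\begin{enumerate}
\item\label{main1} None of these classes contains a harmonic map $S^2\to(N,g)$.
\item\label{main2} The solution of \eqref{flow} starting at any smooth map in any of these classes develops a singularity in finite time.
\end{enumerate}
\end{thm}

Closed hyperbolic manifolds exist in every dimension \cite{Bo}, so the theorem gives examples for all $n\geq3$. There are no examples with $n=2$, since every class in $\pi_2(S^2)$ or $\pi_2(\RP^2)$ is harmonic.

In suitable cases we can list the harmonic classes completely. A harmonic class remains harmonic when we act on it by $\pi_1(N)$, and also when we multiply it by an integer, because we can precompose with $z\mapsto z^m$ or $z\mapsto\bar z^m$. The first part of the next theorem shows that these operations, applied to a single Sacks--Uhlenbeck generator, can account for all harmonic classes. The second part shows that nonexistence also occurs for canonical K\"ahler metrics, where it can be seen in homology.

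\begin{thm}\label{thm:exact}
\begin{enumerate}
\item\label{exact1}
For every $n\geq3$ there exist a closed Riemannian $n$-manifold $(N,g)$, for which $\pi_2(N)$ has infinite rank, and $\sigma\in\pi_2(N)$, such that the harmonic classes are precisely
$$m\,(\gamma\cdot\sigma),\qquad m\in\Z,\quad\gamma\in\pi_1(N).$$
\item\label{exact2}
Let $N$ be the blow-up at two points of a smooth compact quotient of the unit ball in $\C^d$, $d\geq2$, and let $\ell_1,\ell_2\in H_2(N;\Z)$ be the classes of lines in the two exceptional divisors. Then $N$ carries K\"ahler metrics of constant scalar curvature for which the spherical class $a\ell_1+b\ell_2$, with $a,b\in\Z$, is represented by a harmonic map from $S^2$ if and only if $ab=0$.
\end{enumerate}
\end{thm}

Both theorems follow from a description of where harmonic spheres can lie. To state it, let $(Y,h)$ be a closed $n$-manifold, $n\geq3$, with sectional curvature at most $-1$. Fix distinct points $p_1,\ldots,p_k\in Y$, and $r>0$ with
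\begin{equation}\label{def:r}
2r<\inj(Y,h),\qquad 4r<\dist_h(p_i,p_j)\quad\text{for }i\neq j.
\end{equation}
Write $\rho$ for the distance to $\{p_1,\ldots,p_k\}$, and set $Y_\ep:=\{\rho\geq\ep\}$ for $\ep\in(0,r)$. An \emph{$\ep$-modification} of $Y$ is a closed manifold
$$N=Y_\ep\cup X_1\cup\cdots\cup X_k$$
obtained by replacing each ball $B(p_i,\ep)$ with a compact manifold $X_i$ that has the same boundary. The sets
$$V_i:=X_i\cup\big(B(p_i,r)\setminus B(p_i,\ep)\big)$$
are then pairwise disjoint open subsets of $N$, and $V_i$ deformation retracts onto $X_i$.

\begin{thm}\label{thm:confine}
Given $(Y,h)$, $p_1,\ldots,p_k$ and $r$ as above, there exist $\ep\in(0,r)$ and $\de>0$ with the following property. Let $N$ be any $\ep$-modification of $Y$, and let $g$ be any smooth metric on $N$ with
\begin{equation}\label{ass:close}
\|g-h\|_{C^1(Y_\ep,h)}<\de.
\end{equation}
If $\Sigma$ is a closed surface, and $u:\Sigma\to(N,g)$ is a nonconstant weakly conformal harmonic map that is trivial on $\pi_1(\Sigma)$, then $u(\Sigma)\subset V_i$ for some $i$. In particular, this holds for every nonconstant harmonic map from $S^2$.
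\end{thm}

Nothing is assumed about the topology or the metric of the pieces $X_i$, and we never need to understand the harmonic spheres inside them. The classes in Theorem \ref{thm:main} consist of spheres in different lifts of $X_1$, joined by arcs. Classes of this type appear in \cite{DK,CL}, and there is a metric space version without minimisers in \cite{MVW}.

The proof of Theorem \ref{thm:confine} is a barrier argument in a covering space, using functions whose Hessian has positive trace on every two-plane. Such functions are a standard tool; see \cite{HL} for the general theory, including the role of the logarithm, and \cite{Tr} for barriers in Gibbons--Hawking spaces. The obstacle here is that the cover contains infinitely many copies of the $X_i$, and the barrier has no useful extension over any of them. We avoid having to extend it by giving it a logarithmic well at each copy. Negative curvature allows us to add all of these wells at once, with a fixed strength.

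\subsection{Metrics for which every class is harmonic}

The obstruction of Eells and Wood applies to all metrics on the domain and the target. Ours does not, and in dimension four and above there is no such obstruction for maps from $S^2$, even if we ask for all classes to be harmonic at once.

\begin{thm}\label{thm:render}
Let $N$ be a closed manifold of dimension $n\geq4$ for which $\pi_2(N)$ is finitely generated as a $\Z[\pi_1(N)]$-module. Then $N$ has a metric for which every free homotopy class of maps $S^2\to N$ contains a stable harmonic map.
\end{thm}

This can be compared with the theorem of Eells and Ferreira \cite{EF}, which makes one given class harmonic by a conformal change of a domain of dimension at least three. On a surface such a change has no effect. We instead choose the metric on the target so that it contains a K\"ahler neighbourhood of a plane curve whose components are rational, and then smooth trees of these components.

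The hypothesis of Theorem \ref{thm:render} holds for every simply connected $N$. It also holds for $N=Y\#X$ as in Theorem \ref{thm:main} when $n\geq4$ and $X$ is simply connected, see Remark \ref{rmk:fg}. Such a manifold therefore carries metrics of both kinds.

\begin{rmk}
All of our examples of nonexistence have infinite fundamental group, and the proof uses this in an essential way. We do not decide whether a \emph{simply connected} closed Riemannian manifold can have a class that is not harmonic, nor whether Theorem \ref{thm:render} holds for $n=3$.
\end{rmk}

The proofs occupy three sections. In Section \ref{sect:barrier} we construct the barrier and prove Theorem \ref{thm:confine}. In Section \ref{sect:classes} we convert this into information on homotopy classes and on the flow, proving Theorems \ref{thm:main} and \ref{thm:exact}. Theorem \ref{thm:render} is proved in Section \ref{sect:render}, which is independent of the other two.

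\section{Analysis of the position of harmonic spheres}\label{sect:barrier}

In this section we work in the setting of Theorem \ref{thm:confine}. We first build a function on the universal cover of $Y$, which determines $\ep$ and $\de$, and then apply the maximum principle to it.

Let $\tilde Y\to Y$ be the universal cover, let $\Gamma$ be its deck group, and let $Q\subset\tilde Y$ be the preimage of $\{p_1,\ldots,p_k\}$. We use the same symbols for $h$, $g$ and $\rho$ as for their lifts. By \eqref{def:r}, the closed balls of radius $2r$ about the points of $Q$ are pairwise disjoint. We write $\tilde Y_\ep:=\{\rho\geq\ep\}\subset\tilde Y$. Given a symmetric bilinear form $A$ and a two-plane $\Pi$, we write $\tr^g_\Pi A$ for the trace of $A|_\Pi$ with respect to $g$.

\subsection{A barrier with logarithmic wells}

\begin{lemma}\label{lemma:barrier}
There exist $\ep\in(0,r)$, $\de>0$ and a smooth function $F:\tilde Y\setminus Q\to\R$ with the following properties.
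\begin{enumerate}
\item\label{bar1} For every $q\in Q$ we have
\begin{equation}\label{est:well}
\max_{\partial B(q,\ep)}F<\min_{\partial B(q,r)}F.
\end{equation}
\item\label{bar2} For every metric $g$ on $Y_\ep$ satisfying \eqref{ass:close}, and every two-plane $\Pi$ at a point of $\tilde Y_\ep$, we have
\begin{equation}\label{est:convex}
\tr^g_\Pi\nabla^2_gF\geq\tfrac14.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a\geq1$ so that the sectional curvatures of $h$ lie in $[-a^2,-1]$. Fix $o\in\tilde Y$, let $s:=\dist_h(o,\cdot)$, and consider the smooth function $b:=\log\cosh s$. We have $|db|\leq1$, and away from $o$ we have
$$\nabla_h^2b=\sech^2s\;ds\otimes ds+\tanh s\;\nabla_h^2s.$$
The Hessian comparison theorem gives
$$\coth s\,(h-ds\otimes ds)\leq\nabla_h^2s\leq a\coth(as)\,(h-ds\otimes ds),$$
and hence $h-ds\otimes ds\leq\nabla_h^2b\leq a\,h$. The trace of $ds\otimes ds$ on any two-plane is at most $1$, so
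\begin{equation}\label{est:b}
\tr^h_\Pi\nabla_h^2b\geq1.
\end{equation}
By continuity, \eqref{est:b} and the upper bound on $\nabla_h^2b$ also hold at $o$.

Next, let $\psi$ be a smooth function on $Y\setminus\{p_1,\ldots,p_k\}$ that equals $\log\rho$ on $\{0<\rho\leq r\}$. On this last set, comparison with Euclidean space gives $\nabla_h^2\rho\geq\rho^{-1}(h-d\rho\otimes d\rho)$. Therefore
$$\nabla_h^2\psi\geq\rho^{-2}(h-2\,d\rho\otimes d\rho),$$
and so $\tr^h_\Pi\nabla_h^2\psi\geq0$ there. The set $\{\rho\geq r\}\subset Y$ is compact, so there exists $\kappa>0$ such that
\begin{equation}\label{est:psi}
\kappa\,\tr^h_\Pi\nabla_h^2\psi\geq-\tfrac12\qquad\text{throughout }Y\setminus\{p_1,\ldots,p_k\}.
\end{equation}
We lift $\psi$ to $\tilde Y\setminus Q$ and define
$$F:=b+\kappa\psi.$$
By \eqref{est:b} and \eqref{est:psi}, we have $\tr^h_\Pi\nabla_h^2F\geq\frac12$ on all of $\tilde Y\setminus Q$.

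Only now do we choose $\ep\in(0,r)$, asking that $\kappa\log(r/\ep)>2r$. If $x\in\partial B(q,\ep)$ and $y\in\partial B(q,r)$, then $|db|\leq1$ implies
$$F(y)-F(x)\geq\kappa\log(r/\ep)-(r+\ep)>0.$$
This proves part \ref{bar1}.

For part \ref{bar2}, observe that although $F$ is unbounded on $\tilde Y_\ep$, both $|dF|_h$ and $|\nabla_h^2F|_h$ are bounded there. Indeed, we have established this for $b$, while $\psi$ is lifted from the compact set $Y_\ep$. If $g$ satisfies \eqref{ass:close} with $\de$ small, then the Levi-Civita connections of $g$ and $h$ differ by at most $C\de$. Moreover, every two-plane has a $g$-orthonormal basis within $C\de$ of an $h$-orthonormal one. Consequently
$$\big|\tr^g_\Pi\nabla_g^2F-\tr^h_\Pi\nabla_h^2F\big|\leq C\de\qquad\text{on }\tilde Y_\ep,$$
where $C$ depends on $\ep$ but not on the point or on $g$. We obtain \eqref{est:convex} by taking $\de$ small enough.
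\end{proof}

\subsection{Harmonic spheres cannot leave a well}

Fix $\ep$ and $\de$ as in Lemma \ref{lemma:barrier}, and let $N$ be an $\ep$-modification of $Y$. For each $q\in Q$ lying over $p_i$, we glue a copy $X_q$ of $X_i$ to $\tilde Y_\ep$ along $\partial B(q,\ep)$. This produces a regular covering
$$\hat N\to N$$
with deck group $\Gamma$. The sets
$$\hat V_q:=X_q\cup\big(B(q,r)\setminus B(q,\ep)\big),\qquad q\in Q,$$
are the components of the preimages of the $V_i$. They are open and pairwise disjoint, and $\partial\hat V_q=\partial B(q,r)$.

\begin{proof}[Proof of Theorem \ref{thm:confine}]
Since $u$ is trivial on $\pi_1(\Sigma)$, it lifts to a weakly conformal harmonic map $\hat u:\Sigma\to\hat N$. Suppose that $\hat u(\Sigma)$ is not contained in any single $\hat V_q$. Being connected, it must then meet the complement of their union. In particular, the compact set
$$K:=\hat u^{-1}(\tilde Y_\ep)$$
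is nonempty. Let $Z\subset K$ be the nonempty compact set on which $f:=F\circ\hat u$ attains its maximum over $K$.

We claim that no point of $Z$ is mapped to any of the spheres $\partial B(q,\ep)$. Otherwise $\hat u(\Sigma)$ would meet $\hat V_q$ without being contained in it, and would therefore meet $\partial B(q,r)$. At such a point $f$ would exceed its maximum, by \eqref{est:well}.

Thus $Z$ lies in the open set $\Omega\subset\Sigma$ of points that are mapped to the interior of $\tilde Y_\ep$. At a point of $\Omega$ where $d\hat u\neq0$, let $\Pi$ be the image of $d\hat u$. Because $\hat u$ is harmonic and weakly conformal, \eqref{est:convex} gives
\begin{equation}\label{est:subharm}
\Delta f=\sum_{j=1}^2\nabla_g^2F\big(d\hat u(e_j),d\hat u(e_j)\big)=\tfrac12|d\hat u|^2\,\tr^g_\Pi\nabla_g^2F\geq\tfrac18|d\hat u|^2,
\end{equation}
where $e_1,e_2$ is an orthonormal frame on $\Sigma$. The resulting inequality $\Delta f\geq\frac18|d\hat u|^2$ also holds where $d\hat u=0$. By the strong maximum principle $Z$ is open, and hence $Z=\Sigma$. But then $f$ is constant, and \eqref{est:subharm} forces $u$ to be constant, which is a contradiction.

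We conclude that $\hat u(\Sigma)\subset\hat V_q$ for some $q$, and the theorem follows by projecting to $N$.
\end{proof}

\section{Analysis of the homotopy classes}\label{sect:classes}

Throughout this section, $N$ and $g$ satisfy the hypotheses of Theorem \ref{thm:confine}. We introduce an integer that counts how many of the pieces $X_q$ a homotopy class needs to visit. We then show that it is at most $1$ for harmonic maps and for global smooth flows.

\subsection{The spread of a class}

For each $i$, choose a continuous map $X_i\to\overline{B(p_i,\ep)}$ that is the identity on the boundary. This is possible by Tietze's extension theorem. Lifting these maps gives continuous maps $X_q\to\overline{B(q,\ep)}$ that are compatible with the action of $\Gamma$.

Given $q\in Q$, we define a retraction
$$c_q:\hat N\to X_q$$
as follows. On $X_q$ it is the identity. On the rest of $\hat N$, we first send each $X_{q'}$ with $q'\neq q$ into $\overline{B(q',\ep)}$, leaving $\tilde Y_\ep$ fixed. We then project $\tilde Y\setminus B(q,\ep)$ onto $\partial B(q,\ep)$ along the geodesics through $q$, which is possible by the Cartan--Hadamard theorem. For $q'\neq q$, the restriction of $c_q$ to $\hat V_{q'}$ factors through the ball $B(q',r)$, so
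\begin{equation}\label{eq:null}
c_q|_{\hat V_{q'}}\text{ is null-homotopic whenever }q'\neq q.
\end{equation}

Given a continuous map $w:S^2\to N$, we choose a lift $\hat w$ to $\hat N$ and define the \emph{spread} of $w$ to be
$$\nu(w):=\#\{q\in Q\ :\ c_q\circ\hat w\text{ is not null-homotopic}\}.$$
The deck group permutes the maps $c_q$, so $\nu(w)$ is independent of the lift. Since homotopies lift, it depends only on the free homotopy class of $w$.

\begin{lemma}\label{lemma:spread}
\begin{enumerate}
\item\label{spread1} If $w$ is null-homotopic, or has image in one of the sets $V_i$, then $\nu(w)\leq1$. In particular, $\nu(w)\leq1$ for every harmonic map $w:S^2\to(N,g)$.
\item\label{spread2} If $\pi_2(X_1)\neq0$, then for every $m\geq1$ there is a map $w$ with $\nu(w)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A null-homotopic map has spread zero. If $w(S^2)\subset V_i$, then $\hat w$ has image in a single $\hat V_{q'}$, and by \eqref{eq:null} only $q=q'$ can contribute to $\nu(w)$. Together with Theorem \ref{thm:confine}, this proves part \ref{spread1}.

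For part \ref{spread2}, take a nonzero $\beta\in\pi_2(X_1)$. For each $q$ over $p_1$, transport the copy of $\beta$ in $X_q$ along a path to a fixed base point, obtaining $\beta_q\in\pi_2(\hat N)$. Since $c_q$ is a retraction, and by \eqref{eq:null}, we have
\begin{equation}\label{eq:dual}
(c_q)_*\beta_q\neq0,\qquad(c_{q'})_*\beta_q=0\quad\text{for }q'\neq q.
\end{equation}
The group $\Gamma$ is infinite, so we can pick distinct points $q_1,\ldots,q_m$ over $p_1$. By \eqref{eq:dual}, the projection to $N$ of $\beta_{q_1}+\cdots+\beta_{q_m}$ has spread $m$.
\end{proof}

\subsection{Finite-time singularities}

To treat the flow we use the no-neck theorem of Qing and Tian \cite{QT}, in the following form. Their paper also points out that it can be used to force finite-time singularities, and this is how it is used in \cite{CL}.

\begin{thm}[\cite{QT}]\label{thm:QT}
Let $u_j:S^2\to(N,g)$ be smooth maps with bounded energy and with $\|\tau(u_j)\|_{L^2}\to0$. Then there are a subsequence, and harmonic maps $\omega_0,\ldots,\omega_l:S^2\to N$, such that $A:=\bigcup_i\omega_i(S^2)$ is connected and every neighbourhood of $A$ contains $u_j(S^2)$ for large $j$.
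\end{thm}

\begin{lemma}\label{lemma:flow}
If $u:S^2\times[0,\infty)\to(N,g)$ is a smooth solution of \eqref{flow}, then $\nu(u(0))\leq1$.
\end{lemma}

\begin{proof}
Since $\frac{d}{dt}E(u(t))=-\|\tau(u(t))\|_{L^2}^2$, there are times $t_j\to\infty$ for which Theorem \ref{thm:QT} applies to $u_j:=u(t_j)$. If all of the $\omega_i$ are constant, then $A$ is a point, and $u_j$ is null-homotopic for large $j$.

Otherwise, $A$ is the union of the images of the nonconstant $\omega_i$, because a connected set with more than one point has no isolated points. By Theorem \ref{thm:confine}, $A$ is then covered by the disjoint open sets $V_1,\ldots,V_k$, and hence lies in one of them. The same is true of $u_j(S^2)$ for large $j$.

In both cases, Lemma \ref{lemma:spread} gives $\nu(u(0))=\nu(u_j)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Scale a negatively curved metric on $Y$ to have curvature at most $-1$, and apply Theorem \ref{thm:confine} with $k=1$. We can view $Y\#X$ as an $\ep$-modification in which $X_1$ is the complement of an open ball in $X$. Let $\mathcal G$ be the set of metrics satisfying \eqref{ass:close}, which is nonempty and $C^1$-open.

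We check that $\pi_2(X_1)\neq0$. For $n\geq4$ we have $\pi_2(X_1)=\pi_2(X)$. For $n=3$, the universal cover of $X_1$ has more than one boundary sphere, since $\pi_1(X_1)=\pi_1(X)\neq1$. Each of these spheres is therefore nonzero in its second homology, which is $\pi_2(X_1)$.

By Lemma \ref{lemma:spread} there is a free homotopy class of spread $m$ for each $m\geq2$, and none of these classes contains a harmonic map. This is part \ref{main1}. By Lemma \ref{lemma:flow}, the maximal smooth solution of \eqref{flow} starting in such a class exists only for a finite time, which is part \ref{main2}.
\end{proof}

\begin{rmk}\label{rmk:fg}
If $n\geq4$ and $X$ is simply connected, then $\hat N$ is the universal cover of $N=Y\#X$. As $H_2(\tilde Y_\ep)=0$, the Mayer--Vietoris sequence gives
$$\pi_2(N)=H_2(\hat N)=\bigoplus_{q\in Q}H_2(X_q)\cong\Z[\Gamma]\otimes H_2(X),$$
which is finitely generated over $\Z[\Gamma]$.
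\end{rmk}

\subsection{Two complete lists of harmonic classes}

\begin{proof}[Proof of part \ref{exact1} of Theorem \ref{thm:exact}]
Let $Y$ be a closed hyperbolic $n$-manifold, and let $X$ be $\RP^3$ if $n=3$, $\CP^2$ if $n=4$, and $S^2\times S^{n-2}$ if $n\geq5$, with its standard metric. Then $X$ contains a totally geodesic surface $S$, namely $\RP^2$, $\CP^1$ or $S^2\times\{\mathrm{pt}\}$ respectively. Let $X_1$ be the complement of a small ball whose closure is disjoint from $S$. In each case $\pi_2(X_1)\cong\Z$, generated by the class $\sigma$ of the universal covering map $S^2\to S$.

Give $N=Y\#X$ a metric $g$ that equals $h$ on $Y_\ep$ and equals the standard metric near $S$. Then $\sigma$ is harmonic, and hence so is every class $m(\gamma\cdot\sigma)$. Conversely, by Theorem \ref{thm:confine} a nonconstant harmonic sphere lies in $V_1\simeq X_1$, and is thus freely homotopic to a multiple of $\sigma$.

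Finally, we take $\beta=\sigma$ in \eqref{eq:dual}. Since $\pi_2(X_q)\cong\Z$, the classes $\beta_q$ are linearly independent, so $\pi_2(N)=\pi_2(\hat N)$ has infinite rank.
\end{proof}

\begin{proof}[Proof of part \ref{exact2} of Theorem \ref{thm:exact}]
Let $(Y,h)$ be the ball quotient, with its complex hyperbolic metric scaled to have sectional curvatures in $[-4,-1]$. Let $p_1,p_2$ be the two given points. The blow-up $N$ is an $\ep$-modification of $Y$ for every $\ep\in(0,r)$, and $V_i$ deformation retracts onto the exceptional divisor $E_i\cong\CP^{d-1}$.

Arezzo and Pacard \cite{AP} prove that if a compact K\"ahler manifold of constant scalar curvature has no nonzero holomorphic vector field, then its blow-up at finitely many points carries a family of K\"ahler metrics of constant scalar curvature. These converge smoothly to the original metric on compact sets away from the points. Their theorem applies to $Y$, whose canonical bundle is ample. We may therefore choose a K\"ahler metric $g$ of constant scalar curvature on $N$ that satisfies \eqref{ass:close}.

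By Theorem \ref{thm:confine}, the homology class of any harmonic sphere is a multiple of $\ell_1$ or of $\ell_2$. Since $E_j\cdot\ell_i=-\de_{ij}$, the classes $\ell_1$ and $\ell_2$ are linearly independent, so $a\ell_1+b\ell_2$ is not of this form when $ab\neq0$. When $ab=0$, the class is represented by a holomorphic or antiholomorphic map into a line, and this map is harmonic because $g$ is K\"ahler.
\end{proof}

\section{Construction of a metric for which every class is harmonic}\label{sect:render}

The proof of Theorem \ref{thm:render} has three steps. We first show how to replace a connected union of rational curves by a single rational curve nearby. We then map a neighbourhood of a suitable plane curve into $N$, and finally choose a metric on $N$ that makes this map a local isometry.

\subsection{Smoothing trees of rational curves}

The following lemma is an instance of the standard smoothing of trees of free rational curves, cf.\ \cite[Section II.7]{Ko}. We give a direct proof, because we need to keep track of a covering space.

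\begin{lemma}\label{lemma:smooth}
Let $\co$ be a complex surface and $\varpi:\co\to\CP^2$ a local biholomorphism. Let $D_1,\ldots,D_l\subset\co$ be smooth rational curves, with repetitions allowed, such that each $D_i$ with $i\geq2$ meets $D_1\cup\cdots\cup D_{i-1}$. Then there is a holomorphic map $f:\CP^1\to\co$ representing $[D_1]+\cdots+[D_l]\in H_2(\co;\Z)$.
\end{lemma}

\begin{proof}
We measure distances using the Fubini--Study metric and its pull-back by $\varpi$. We will use the following observation twice. Suppose that $v:S^2\to\co$ has image in a compact set $K$, and that $w:S^2\to\CP^2$ is uniformly close enough to $\varpi\circ v$, depending only on $K$. By lifting the short geodesics from $\varpi\circ v$ to $w$, we obtain a lift of $w$ to $\co$ that is equally close to $v$ and is homotopic to $v$. If $w$ is holomorphic, then so is the lift.

We prove by induction on $l$ the stronger statement that, for every $\eta>0$, we can choose $f$ so that every point of $D_1\cup\cdots\cup D_l$ is within distance $\eta$ of the image of $f$. The case $l=1$ is trivial.

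Suppose that the statement holds for $l$, and let $x$ be a point of $D_{l+1}\cap(D_1\cup\cdots\cup D_l)$. Take $f$ as in the statement for $l$, with a much smaller value of $\eta$, and reparametrise it so that $f(0)$ is close to $x$. Parametrise $D_{l+1}$ so that $0$ is sent to $x$, and move its projection to $\CP^2$ by a unitary transformation close to the identity that takes $\varpi(x)$ to $\varpi(f(0))$. By the observation, we obtain a holomorphic map $k:\CP^1\to\co$ that is close and homotopic to the parametrisation of $D_{l+1}$, with $k(0)=f(0)$.

Write $\varpi\circ f=[P]$ and $\varpi\circ k=[R]$, where $P,R:\C\to\C^3\setminus\{0\}$ are polynomial and $P(0)=R(0)$. Both $|P|$ and $|R|$ have positive lower bounds on $\C$. For small $t>0$ we set
$$P_t(z):=P(z)+R(t^2/z)-P(0),\qquad z\in\C\setminus\{0\}.$$
Then
\begin{equation}\label{est:glue}
\begin{aligned}
|P_t(z)-P(z)|&\leq Ct&&\text{for }|z|\geq t,\\
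|P_t(z)-R(t^2/z)|&\leq Ct&&\text{for }0<|z|\leq t.
\end{aligned}
\end{equation}
Hence $P_t$ has no zeros, and $[P_t]$ extends to a holomorphic map $\CP^1\to\CP^2$.

We compare this with the continuous map $v_t:\CP^1\to\co$ given by
$$v_t(z):=\begin{cases}f(\lambda_t(z))&\text{for }|z|\geq t,\\ k(\lambda_t(t^2/z))&\text{for }|z|\leq t,\end{cases}\qquad\text{where }\lambda_t(z):=\Big(1-\frac{t}{|z|}\Big)z.$$
This map represents $[f]+[k]$, and its image is the union of the images of $f$ and $k$, independently of $t$. Since $|\lambda_t(z)-z|=t$, the estimates \eqref{est:glue} show that $[P_t]$ is within distance $Ct$ of $\varpi\circ v_t$. For small $t$, the observation provides a holomorphic lift of $[P_t]$ that is close and homotopic to $v_t$. This completes the induction.
\end{proof}

\subsection{Mapping a plane curve into the target}

From now on, $N$ is as in Theorem \ref{thm:render}. Let $N^+$ be $N$ itself if $N$ is orientable, and its orientation double cover otherwise, and set $G:=\pi_1(N^+)$. We identify $\pi_2(N)$ with $H_2(\tilde N)$, where $\tilde N$ is the universal cover. As $G$ has index at most two, $\pi_2(N)$ is finitely generated over $\Z[G]$. We choose generators $\alpha_1,\ldots,\alpha_s$, and include the negative of each of them in the list. Then
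\begin{equation}\label{eq:monoid}
\text{every nonzero class in }\pi_2(N)\text{ is a finite sum of classes }\gamma\cdot\alpha_j\text{ with }\gamma\in G.
\end{equation}

\begin{lemma}\label{lemma:immerse}
There exist a nodal curve $C=C^0\cup C_1\cup\cdots\cup C_s$ in $\CP^2$, an open neighbourhood $U$ of $C$ that deformation retracts onto $C$, and a local diffeomorphism $\iota^+:U\times\R^{n-4}\to N^+$, with the following properties. Here we identify $U$ with $U\times\{0\}$.
\begin{enumerate}
\item\label{imm1} The curve $C^0$ is a union of smooth conics, on each of which $\iota^+$ is null-homotopic, and $\iota^+$ maps $\pi_1(C^0)$ onto $G$.
\item\label{imm2} Each $C_j$ is a line or a smooth conic, and $\iota^+|_{C_j}$ is freely homotopic in $N^+$ to $\alpha_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C^0$ be a union of $m$ conics. Let $C_j$ be a line if $w_2(N^+)$ is nonzero on $\alpha_j$, and a conic otherwise. We choose all of these curves in general position.

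The curve $C$ is homotopy equivalent to its dual graph with a two-sphere attached at each vertex. The subgraph corresponding to $C^0$ has $m$ vertices and $2m(m-1)$ edges, so for large $m$ its fundamental group is free of large rank and maps onto the finitely generated group $G$. We can therefore define a continuous map $\phi:C\to N^+$ with the homotopical properties in parts \ref{imm1} and \ref{imm2}, by prescribing it separately on the edges and on the spheres.

Since $C$ is homotopy equivalent to a wedge of circles and two-spheres, an oriented real vector bundle of rank $n\geq4$ over $C$ is determined by the values of $w_2$ on the components of $C$. The class $w_2(\CP^2)$ is nonzero on lines and vanishes on conics. Our choices thus ensure that
$$\phi^*TN^+\cong T\CP^2|_C\oplus\R^{n-4}.$$
Let $U$ be an open regular neighbourhood of $C$. We can extend $\phi$ to the open manifold $U\times\R^{n-4}$, and cover the extension by a map of tangent bundles that is an isomorphism on each fibre. By the theorem of Phillips \cite{Ph}, a map from an open manifold that is covered by a fibrewise surjective map of tangent bundles is homotopic to a submersion. The dimensions agree, so this submersion is the required local diffeomorphism.
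\end{proof}

Let $\iota:U\times\R^{n-4}\to N$ be the composition of $\iota^+$ with the projection to $N$. Any homotopy of $\iota$ lifts to a homotopy of $\iota^+$, and so preserves properties \ref{imm1} and \ref{imm2}.

\begin{lemma}\label{lemma:metric}
After a homotopy of $\iota$ through local diffeomorphisms, there exist a metric $g$ on $N$, an open neighbourhood $U'\subset U$ of $C$ with a K\"ahler metric, and a Euclidean ball $B\subset\R^{n-4}$ about the origin, such that
$$\iota:U'\times B\to(N,g)$$
is a local isometry for the product metric. For $n=4$, the factor $B$ is a point.
\end{lemma}

\begin{proof}
We perturb $\iota$ slightly near $C$ to put $\iota|_C$ in general position.

If $n\geq5$, then $\iota|_C$ becomes injective, because $C$ has real dimension two. A local diffeomorphism that is injective on a compact set is injective on a neighbourhood of that set. On such a neighbourhood we push forward the product of the Fubini--Study and Euclidean metrics. A partition of unity then gives a metric on $N$ that agrees with the push-forward near $\iota(C)$.

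If $n=4$, then $\iota|_C$ is injective except for finitely many transverse double points $\iota(x)=\iota(y)$, at which $x$ and $y$ are smooth points of $C$. We will arrange that the two push-forward metrics agree near each double point.

First we make the K\"ahler metric flat near $x$. Choose holomorphic coordinates $z=(z_1,z_2)$ centred at $x$, in which $C=\{z_2=0\}$ and the metric is standard at the origin. The K\"ahler form can then be written as $i\partial\bar\partial(\frac12|z|^2+\zeta)$, with $\zeta=O(|z|^3)$. Replace $\zeta$ by $(1-\chi(z/t))\zeta$, where $\chi$ is a cut-off function equal to $1$ near the origin. This changes the form by $O(t)$, so for small $t$ we obtain a K\"ahler metric that is Euclidean in these coordinates near $x$. We do the same at $y$.

Next, choose coordinates on $N$ centred at $\iota(x)$, in which the branches through $x$ and $y$ are $\R^2\times\{0\}$ and $\{0\}\times\R^2$ respectively. In our coordinates, $\iota$ defines a germ at $x$ of a diffeomorphism $\Phi$ of $(\R^4,0)$ that preserves $\R^2\times\{0\}$. Choose an orthogonal map $A$ that preserves this plane, such that $\Psi:=\Phi^{-1}\circ A$ preserves the orientations of both the plane and $\R^4$.

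The germ $\Psi$ can be joined smoothly to the identity through germs that fix the origin and preserve the plane. Indeed, $t^{-1}\Psi(t\,\cdot)$ joins it to its derivative, which is a block triangular matrix whose diagonal blocks have positive determinant. The time-dependent vector field generating this path vanishes at the origin and is tangent to the plane. After multiplying it by a cut-off function, we obtain an isotopy of $U$ that is supported near $x$, preserves $C$, and ends at a diffeomorphism equal to $\Psi$ near $x$. We precompose $\iota$ with this diffeomorphism, after which $\iota$ is given near $x$ by the orthogonal map $A$. We treat $y$ in the same way, using the plane $\{0\}\times\R^2$, and repeat the procedure at every double point.

Both push-forward metrics are now Euclidean in the chosen coordinates near each double point. By compactness, in a sufficiently small neighbourhood of $C$, any two distinct points with the same image lie close to one of the pairs $x,y$. The push-forward of the K\"ahler metric is therefore well defined near $\iota(C)$, and we extend it to $N$ as before.
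\end{proof}

\subsection{All classes are represented}

\begin{proof}[Proof of Theorem \ref{thm:render}]
Take $g$, $U'$ and $B$ from Lemma \ref{lemma:metric}. Let $\varpi:\hat U\to U$ be the pull-back under $\iota^+$ of the covering $\tilde N\to N^+$, and let $\hat\iota:\hat U\to\tilde N$ be the induced map. Each irreducible component of $C$ is a sphere, so its preimage under $\varpi$ is a disjoint union of smooth rational curves, which we call its lifts.

By Lemma \ref{lemma:immerse}, the lifts of the conics in $C^0$ are sent by $\hat\iota$ to zero in $H_2(\tilde N)$. Their union is connected, because $\pi_1(C^0)\to G$ is surjective. The lifts of $C_j$ are sent to the classes $\gamma\cdot\alpha_j$, and every $\gamma\in G$ occurs. Each of these lifts meets $\varpi^{-1}(C^0)$, since any two plane curves intersect.

Now let $\alpha\in\pi_2(N)$ be nonzero. By \eqref{eq:monoid}, we can choose finitely many lifts of the curves $C_j$, with repetitions allowed, whose classes in $H_2(\tilde N)$ add up to $\alpha$. Adding finitely many lifts of conics in $C^0$ makes their union connected, and does not change this sum. After reordering, we have curves $D_1,\ldots,D_l$ that satisfy the hypotheses of Lemma \ref{lemma:smooth} in $\co:=\varpi^{-1}(U')$, with
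$$\hat\iota_*\big([D_1]+\cdots+[D_l]\big)=\alpha.$$
The lemma gives a holomorphic map $f:\CP^1\to\co$ with $\hat\iota_*[f]=\alpha$. By the Hurewicz theorem in $\tilde N$, the map
$$u:=\iota\circ\varpi\circ f:S^2\to N$$
lies in the free homotopy class of $\alpha$.

The holomorphic map $\varpi\circ f$ minimises energy in its homotopy class of maps into the K\"ahler manifold $U'$, by Wirtinger's inequality. It therefore also does so among maps into $U'\times B$. As $\iota$ is a local isometry, every map that is sufficiently $C^0$-close to $u$ lifts to such a competitor with the same energy. Thus $u$ is a local minimiser of the energy, and in particular a stable harmonic map. The zero class is represented by the constant maps.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} C. Arezzo and F. Pacard, \emph{Blowing up and desingularizing constant scalar curvature K\"ahler manifolds.} Acta Math. 196 (2006), 179--228.

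\bibitem{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces.} Topology 2 (1963), 111--122.

\bibitem{CL} J. Chen and Y. Li, \emph{Homotopy classes of harmonic maps of the stratified 2-spheres and applications to geometric flows.} arXiv:1311.3022.

\bibitem{DK} F. Duzaar and E. Kuwert, \emph{Minimization of conformally invariant energies in homotopy classes.} Calc. Var. Partial Differential Equations 6 (1998), 285--313.

\bibitem{EF} J. Eells and M. J. Ferreira, \emph{On representing homotopy classes by harmonic maps.} Bull. London Math. Soc. 23 (1991), 160--162.

\bibitem{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of Riemannian manifolds.} Amer. J. Math. 86 (1964), 109--160.

\bibitem{EW} J. Eells and J. C. Wood, \emph{Restrictions on harmonic maps of surfaces.} Topology 15 (1976), 263--266.

\bibitem{Fu} A. Futaki, \emph{Nonexistence of minimizing harmonic maps from 2-spheres.} Proc. Japan Acad. Ser. A 56 (1980), 291--293.

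\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem.} Indiana Univ. Math. J. 62 (2013), 149--169.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties.} Springer, 1996.

\bibitem{Le} L. Lemaire, \emph{Applications harmoniques de surfaces riemanniennes.} J. Differential Geom. 13 (1978), 51--78.

\bibitem{MVW} D. Meier, N. Vikman and S. Wenger, \emph{Energy minimizing harmonic 2-spheres in metric spaces.} arXiv:2503.08553.

\bibitem{MR} A. Mondino and T. Rivi\`ere, \emph{Immersed spheres of finite total curvature into manifolds.} arXiv:1305.6205.

\bibitem{Ph} A. Phillips, \emph{Submersions of open manifolds.} Topology 6 (1967), 171--206.

\bibitem{QT} J. Qing and G. Tian, \emph{Bubbling of the heat flows for harmonic maps from surfaces.} Comm. Pure Appl. Math. 50 (1997), 295--310.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres.} Ann. of Math. 113 (1981), 1--24.

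\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature.} Ann. of Math. 110 (1979), 127--142.

\bibitem{Tr} F. Trinca, \emph{Barrier methods for minimal submanifolds in the Gibbons--Hawking ansatz.} arXiv:2010.01322.

\bibitem{Hopf} \emph{Harmonic representatives of every Hopf class.} Preprint, arXiv:2612.50505.

\bibitem{Deg} \emph{Harmonic self-maps of round spheres in every degree.} Preprint, arXiv:2612.28851.

\end{thebibliography}

\end{document}
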